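\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\calX}{\mathscr{X}}
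\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\para}{\varolessthan}
\newcommand{\reso}{\varodot}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\begin{center}
\begin{huge}
A short proof of weak well-posedness for SDEs with distributional drift and L\'evy noise\\
\end{huge}
\vspace{1cm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We give a short proof of a theorem of Kremp and Perkowski: for symmetric $\alpha$-stable noise, $\alpha\in(1,2]$, and an enhanced drift of regularity $\beta>(2-2\alpha)/3$, the martingale problem has a unique solution, and this solution is strong Markov. Leibniz's rule turns the paracontrolled Kolmogorov equation into a lower order perturbation of the fractional heat equation on a fixed Banach space. An $L^2$ estimate in time then shows that the transition operators are locally Lipschitz in the enhanced drift, and we obtain the solution as the Feller process of the limiting operators. The proof needs neither tightness nor moment estimates for the drift.
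\vspace{0.5cm}
\hrule
\vspace{1cm}

\section{Introduction}

This note is about the equation
\begin{equation}\label{eq:sde}
dX_t=V(t,X_t)\,dt+dL_t,\qquad X_0=x\in\R^d,\qquad t\in[0,T].
\end{equation}
The noise $L$ is symmetric, $\alpha$-stable and non-degenerate, with $\alpha\in(1,2]$, and $V(t,\cdot)$ has Besov regularity $\beta<0$. One interprets \eqref{eq:sde} as a martingale problem whose test functions solve the Kolmogorov backward equation
\begin{equation}\label{eq:pde}
(\partial_t+A+V\cdot\nabla)u=f,\qquad u(T)=u^T,
\end{equation}
where $A$ is the generator of $L$.

In the \emph{Young regime} $\beta>(1-\alpha)/2$ the product $V\cdot\nabla u$ is classically defined, and well-posedness was shown in \cite{ABM20,LZ19,CM22}. In the \emph{rough regime} $(2-2\alpha)/3<\beta\leq(1-\alpha)/2$ the drift has to be enhanced by a second order term. For Brownian noise this was done by Delarue and Diel \cite{DD16} in dimension one, and by Cannizzaro and Chouk \cite{CC18} in all dimensions, with the paracontrolled distributions of \cite{GIP15}. Kremp and Perkowski \cite[Theorem~4.2]{KP22} proved existence, uniqueness and the strong Markov property for all $\alpha\in(1,2]$ and $\beta>(2-2\alpha)/3$. We reprove their theorem, with the same hypotheses and the same notion of solution.

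The proof in \cite{KP22} solves \eqref{eq:pde} in a space that depends on the drift and that measures regularity in both time and space. It uses commutator estimates between the paraproduct and the semigroup, a patching of short time intervals, and a separate argument for continuity in the drift. The process is then found by tightness. This rests on high moments of $\int V^n(s,X^n_s)ds$ for smooth approximations, which come from the Burkholder--Davis--Gundy inequality, Campbell's formula, and a second solution theory, in spaces with blow-up, for terminal times $t<T$. Such a theory is developed in detail in \cite{KP25a}, and the theorem is the starting point of \cite{KP25b}. We know of no other proof that covers the rough regime for all $\alpha$.

We replace these steps by two observations. The first is that $u$ and its paracontrolled remainder $u^\sharp$ together solve a linear system
\[
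(\partial_t+A+B(t))(u,u^\sharp)=(f,f^\sharp),
\]
in which $B(t)$ acts at a fixed time, between spaces that do not depend on the drift, and loses fewer than $\alpha$ derivatives. So one Neumann series gives existence, uniqueness and stability, exactly as in the Young regime. The second is that for a terminal time $t<T$ the blow-up of $u^\sharp$ is square integrable in time. The same series, estimated in $L^2$, therefore shows that the transition operators of the smooth approximations are Cauchy in the supremum norm. Their limit is a Feller evolution, and this yields the process, its c\`adl\`ag paths and the strong Markov property at once.

Several ingredients have appeared before. Deriving an equation for the remainder from Leibniz's rule goes back to \cite{GIP15}. In \cite{GP20} the time derivative that arises in this way is eliminated by means of the equation itself, and in \cite{MW17} a paracontrolled equation is treated as a system for two unknowns. For singular but function-valued drifts, Feller evolutions are constructed as uniform limits of smooth ones in \cite{Kin14,KM21,Kin24}, with different estimates. We use no result of \cite{KP22,KP25a}, and we prove the two commutator bounds that we need. What we quote is textbook material: Littlewood--Paley theory, It\^o's formula, L\'evy's continuity theorem and the existence of Feller processes.

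\paragraph{Structure of the paper} Section~\ref{sec:pre} fixes the notation and contains the Schauder and commutator estimates. Section~\ref{sec:pde} derives the linear system and solves it. The main theorem is stated and proved in Section~\ref{sec:mp}.

\section{Preliminaries}\label{sec:pre}

We fix $T>0$ and $\alpha\in(1,2]$. Implicit constants may depend on $T$, $d$, the law of $L$ and the regularity exponents. For a Banach space $Y$ we write $C_tY=C([0,t],Y)$ and $L^2_tY=L^2([0,t],Y)$. A function is called \emph{smooth} if it lies in $C_b^\infty$ or, if it depends on time, in $\bigcap_kC_tC_b^k$. The continuous functions that vanish at infinity are denoted by $C_0$.

Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks and $S_j=\sum_{i\leq j}\Delta_i$. As in \cite{KP22}, $\calC^\gamma$ is the closure of $C_b^\infty$ in $B^\gamma_{\infty,\infty}$, with norm $\norm{g}_\gamma=\sup_j2^{j\gamma}\norm{\Delta_jg}_{L^\infty}$. We use the same symbol for vector-valued distributions. The \emph{spectrum} of a distribution is the support of its Fourier transform. Products split as $ab=a\para b+b\para a+a\reso b$, where
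\[
a\para b=\sum_jS_{j-2}a\,\Delta_jb,\qquad a\reso b=\sum_{\abs{i-j}\leq1}\Delta_ia\,\Delta_jb .
\]
The $j$-th term of $a\para b$ has spectrum in $2^j\mathcal A$, for a fixed annulus $\mathcal A$.

The following facts are in \cite[Chapter~2]{BCD11}. Bernstein's inequality $\norm{\nabla^kg}_{L^\infty}\lesssim2^{jk}\norm{g}_{L^\infty}$ holds if $g$ has spectrum in $\{\abs z\lesssim2^j\}$, and the reverse inequality holds if $g$ has spectrum in $2^j\mathcal A$. If each $g_j$ has spectrum in $2^j\mathcal A$, then $\norm{\sum_{j\geq0}g_j}_\gamma\lesssim\sup_j2^{j\gamma}\norm{g_j}_{L^\infty}$. For $\gamma\in(0,1)$ the norm $\norm{\cdot}_\gamma$ is equivalent to the H\"older norm. Finally,
\begin{equation}\label{eq:bony}
\begin{gathered}
\norm{a\para b}_\delta\lesssim\norm a_{L^\infty}\norm b_\delta,\qquad
\norm{a\para b}_{\gamma+\delta}\lesssim\norm a_\gamma\norm b_\delta\quad\text{if }\gamma<0,\\
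\norm{a\reso b}_{\gamma+\delta}+\norm{ab}_{\gamma\wedge\delta}\lesssim\norm a_\gamma\norm b_\delta\quad\text{if }\gamma+\delta>0.
\end{gathered}
\end{equation}
All the operations below preserve smoothness, so a norm bound suffices to show that they act between the spaces $\calC^\gamma$, or $C_t\calC^\gamma$.

\begin{assumption}\label{ass}
The L\'evy process $L$ satisfies $\E[e^{2\pi i\langle z,L_t\rangle}]=e^{-t\psi(z)}$ with $\psi(z)=\int\abs{\langle z,\xi\rangle}^\alpha\nu(d\xi)$, where $\nu$ is a finite symmetric measure on the unit sphere whose support spans $\R^d$.
\end{assumption}

This assumption is in force from now on. By homogeneity and compactness it gives $\psi(z)\gtrsim\abs z^\alpha$. Let $P_tg(x)=\E[g(x+L_t)]$, which is a strongly continuous contraction semigroup on each $\calC^\gamma$. For $\alpha=2$ its generator $A$ is a second order operator with constant coefficients. For $\alpha<2$ we have $Ag(x)=\frac12\int(g(x+y)+g(x-y)-2g(x))\mu(dy)$, where $\mu$ is the jump measure. In both cases $A$ commutes with the blocks, does not enlarge spectra, and satisfies $\norm{Ag}_{L^\infty}\lesssim\norm g_{C_b^2}$. Since $A(g(\lambda\,\cdot))=\lambda^\alpha(Ag)(\lambda\,\cdot)$ for $\lambda>0$, Bernstein's inequality yields
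\begin{equation}\label{eq:bernA}
\norm{Ag}_{L^\infty}\lesssim2^{j\alpha}\norm g_{L^\infty}\qquad\text{if $g$ has spectrum in }\{\abs z\lesssim2^j\}.
\end{equation}

The symbol $\psi$ need not be smooth away from the origin. We therefore prove the Schauder estimates by the standard device of removing the large jumps, see e.g.\ \cite{SSW12}.

\begin{lemma}[Schauder estimates]\label{lem:schauder}
Let $J^th(s)=\int_s^tP_{r-s}h(r)dr$. For $\gamma\in\R$ and $\vartheta\in(0,2]$ we have, uniformly in $t\in(0,T]$,
\[
\norm{P_tg}_{\gamma+\vartheta}\lesssim t^{-\vartheta/\alpha}\norm g_\gamma,\qquad
\norm{P_tg}_{L^\infty}\lesssim t^{-\vartheta/\alpha}\norm g_{-\vartheta},\qquad
\norm{J^th}_{C_t\calC^{\gamma+\alpha}}\lesssim\norm h_{C_t\calC^\gamma}.
\]
\end{lemma}

\begin{proof}
The law of $L_1$ is the convolution of a Schwartz function with a probability measure. This is clear for $\alpha=2$. For $\alpha<2$ the jumps of size at most one have the exponent $\psi_0(z)=\int_{\abs y\leq1}(1-\cos2\pi\langle z,y\rangle)\mu(dy)$. All derivatives of $\psi_0$ exist and grow at most polynomially, and $\psi_0\geq\psi-2\mu(\abs y>1)$. So $e^{-\psi_0}$ is a Schwartz function, and the claim follows. By scaling we get $\norm{\nabla^3P_tg}_{L^\infty}\lesssim t^{-3/\alpha}\norm g_{L^\infty}$, and the reverse Bernstein inequality gives
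\[
\norm{\Delta_jP_tg}_{L^\infty}\lesssim\min\{1,(2^jt^{1/\alpha})^{-3}\}\norm{\Delta_jg}_{L^\infty}.
\]
For $j=-1$ this holds simply because $t\leq T$. The three estimates follow by taking the supremum in $j$, summing in $j$, and integrating in time, respectively.
\end{proof}

Let $\Gamma(a,b)=A(ab)-aAb-bAa$ be the carr\'e du champ of $A$, and set
\[
\Gamma_{\para}(a,b)=\sum_j\Gamma(S_{j-2}a,\Delta_jb),\qquad
\calR(a,b,c)=\sum_{\abs{i-j}\leq1}\big(\Delta_i(a\para b)-a\Delta_ib\big)\Delta_jc .
\]
For smooth $c$ we have $\calR(a,b,c)=(a\para b)\reso c-a(b\reso c)$. By the next lemma $\calR$ is the continuous extension of this expression, so it is the commutator of \cite[Lemma~2.4]{GIP15}. We only need the easy part of that result, a bound in $L^\infty$. A relative of the bound for $\Gamma_{\para}$ appears in \cite[Section~2]{KP25a}.

\begin{lemma}[Commutator estimates]\label{lem:comm}
Let $\sigma\in(0,\alpha/2)$, $\gamma\in\R$ and $\beta>-2\sigma$. Then
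\[
\norm{\Gamma_{\para}(a,b)}_{\sigma+\gamma-\alpha}\lesssim\norm a_\sigma\norm b_\gamma,\qquad
\norm{\calR(a,b,c)}_{L^\infty}\lesssim\norm a_\sigma\norm b_\sigma\norm c_\beta .
\]
\end{lemma}

\begin{proof}
We may assume that the norms on the right are $1$. Since $\Gamma(g,g)=\lim_{t\to0}t^{-1}(P_t(g^2)-(P_tg)^2)\geq0$ for smooth $g$, the form $\Gamma$ satisfies the Cauchy--Schwarz inequality at every point. Applying \eqref{eq:bernA} to $\Delta_jg$ and to its square, we find $\Gamma(\Delta_jg,\Delta_jg)\lesssim2^{j\alpha}\norm{\Delta_jg}^2_{L^\infty}$. Hence
\[
\abs{\Gamma(S_{j-2}a,\Delta_jb)}\lesssim\sum_{i\leq j-2}2^{i(\alpha/2-\sigma)}2^{j(\alpha/2-\gamma)}\lesssim2^{-j(\sigma+\gamma-\alpha)}.
\]
As $\Gamma(S_{j-2}a,\Delta_jb)$ has spectrum in $2^j\mathcal A$, the first bound follows. Next, if $\kappa_i$ is the kernel of $\Delta_i$, then
\[
\big(\Delta_i(a\para b)-a\Delta_ib\big)(x)=\sum_{k:\,\abs{k-i}\lesssim1}\int\kappa_i(x-y)\big(S_{k-2}a(y)-a(x)\big)\Delta_kb(y)\,dy .
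\]
This is $O(2^{-2i\sigma})$, because $\abs{S_{k-2}a(y)-a(x)}\lesssim2^{-k\sigma}+\abs{x-y}^\sigma$. So the series for $\calR$ is dominated by a multiple of $\sum_i2^{-i(2\sigma+\beta)}<\infty$.
\end{proof}

\section{The Kolmogorov backward equation as a linear system}\label{sec:pde}

We abbreviate $\calD=\partial_t+A$. For $u,h\in\bigcup_\gamma C_t\calC^\gamma$, the equation $\calD u=h$ is understood in the mild sense, $u=P_{t-\cdot}u(t)-J^th$. By Duhamel's formula this holds if and only if every block $\Delta_ju$ is continuously differentiable in time and solves $\calD\Delta_ju=\Delta_jh$ classically. To a drift $V\in C_T\calC^\beta$ we attach
\[
Z:=J^TV\in C_T\calC^{\alpha+\beta},\qquad\text{so that}\qquad\calD Z=-V,\quad Z(T)=0 .
\]
The admissible drifts are those of \cite[Definition~3.5]{KP22}.

\begin{definition}[Enhanced drift]\label{def:drift}
In the Young regime $\beta\in(\frac{1-\alpha}2,0)$ let $\calX^\beta$ be the space of vector fields $\calV=V\in C_T\calC^\beta$. In the rough regime $\beta\in(\frac{2-2\alpha}3,\frac{1-\alpha}2]$ we identify a smooth vector field $V$ with the pair $(V,(\partial_jZ^i\reso V^j)_{i,j\leq d})$. Then $\calX^\beta$ is the closure of these pairs in $C_T\calC^\beta\times C_T\calC^{2\beta+\alpha-1}$, and its elements are written $\calV=(V,\VV)$. In both regimes, the elements of $\calX^\beta$ that come in this way from a smooth vector field are called smooth. They form a dense subset.
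\end{definition}

We fix $\theta\in(1-\beta,\alpha+\beta)$ in the Young regime and $\theta\in(1-\beta/2,\alpha+\beta)$ in the rough regime, and we put $\sigma=\theta-1$. Since $-\beta<(2\alpha-2)/3\leq\alpha/3$, we have
\begin{equation}\label{eq:exp}
\theta-\beta<\alpha,\qquad-\beta<\alpha/2,\qquad\text{and in the rough regime}\quad\sigma<-\beta<2\sigma .
\end{equation}

In the Young regime $u\mapsto V\cdot\nabla u$ is bounded from $\calC^\theta$ to $\calC^\beta$ by \eqref{eq:bony}. In the rough regime the product is defined as in \cite{CC18,KP22}. We work at a fixed time, which we omit. Write
\[
u^\sharp:=u-\nabla u\para Z,\qquad\text{where}\quad\nabla u\para Z=\sum_i\partial_iu\para Z^i ,
\]
and read $\Gamma_{\para}(\nabla u,Z)$ in the same way. For an \emph{arbitrary} pair $(u,v)\in\calC^\theta\times\calC^{\theta+\sigma}$ let
\begin{align*}
F(u,v)&:=\nabla u\para V+H(u,v),\\
H(u,v)&:=\sum_j\Big(V^j\para\partial_ju+(\partial_jv+\nabla\partial_ju\para Z)\reso V^j\Big)+\sum_{i,j}\Big(\partial_iu\,\VV^{ij}+\calR(\partial_iu,\partial_jZ^i,V^j)\Big).
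\end{align*}
The first and third terms of $H$ lie in $\calC^{\beta+\sigma}$ by \eqref{eq:bony}, since $\VV\in\calC^{\beta+\sigma}$ and $2\sigma+\beta>0$. The second term is bounded because $\partial_jv+\nabla\partial_ju\para Z\in\calC^{2\sigma}$, and the fourth is bounded by Lemma~\ref{lem:comm}. As $L^\infty\subset\calC^{\beta+\sigma}$, we obtain
\begin{equation}\label{eq:FH}
H(u,v)\in\calC^{\beta+\sigma},\qquad F(u,v)\in\calC^\beta .
\end{equation}
For smooth $\calV$, inserting $\partial_ju=\partial_ju^\sharp+\nabla\partial_ju\para Z+\nabla u\para\partial_jZ$ into $\partial_ju\reso V^j$ shows that $F(u,u^\sharp)$ is the ordinary product $V\cdot\nabla u$.

\begin{definition}\label{def:sol}
Let $\calV\in\calX^\beta$, $t\in(0,T]$ and $f\in C_tC_b$. In the Young regime, $u\in C_t\calC^\theta$ solves $\calG^{\calV}u=f$ if $\calD u+V\cdot\nabla u=f$. In the rough regime, $u\in C_t\calC^\theta$ solves $\calG^{\calV}u=f$ if $u^\sharp\in C_t\calC^{\theta+\sigma}$ and $\calD u+F(u,u^\sharp)=f$.
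\end{definition}

\begin{remark}
For $t=T$ these are the solutions of \cite[Section~3]{KP22}. There one also asks for $u\in C^{\theta/\alpha}([0,T],L^\infty)$, which we never use and which is automatic. Indeed, \eqref{eq:bernA} and \eqref{eq:exp} give $\norm{\partial_s\Delta_ju(s)}_{L^\infty}\lesssim2^{j(\alpha-\theta)}$. Hence $\norm{\Delta_j(u(r)-u(s))}_{L^\infty}\lesssim2^{-j\theta}\min\{1,2^{j\alpha}\abs{r-s}\}$, and the sum over $j$ is $O(\abs{r-s}^{\theta/\alpha})$.
\end{remark}

We now treat $u$ and $u^\sharp$ as independent unknowns. In the rough regime let
\begin{gather*}
Y:=\calC^\theta\times\calC^{\theta+\sigma},\qquad Y_-:=\calC^\beta\times\calC^{\beta+\sigma},\qquad B:=(F,G),\\
G(u,v):=H(u,v)-\nabla F(u,v)\para Z+\Gamma_{\para}(\nabla u,Z).
\end{gather*}
In both components, $Y$ and $Y_-$ differ by $\theta-\beta<\alpha$ derivatives.

\begin{proposition}\label{prop:system}
In the rough regime, $s\mapsto B(s)$ is a continuous family of bounded linear operators from $Y$ to $Y_-$. For the norm $\norm B:=\sup_{s\leq T}\norm{B(s)}_{Y\to Y_-}$, the map $\calV\mapsto B$ is bounded and Lipschitz on bounded subsets of $\calX^\beta$. If $f\in C_tC_b$ and $(u,v)\in C_tY$ with $v(t)=u^\sharp(t)$, then
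\begin{equation}\label{eq:system}
\calD(u,v)+B(u,v)=(f,f^\sharp)
\end{equation}
holds if and only if $v=u^\sharp$ and $\calG^{\calV}u=f$.
\end{proposition}

\begin{proof}
The three terms of $G$ lie in $\calC^{\beta+\sigma}$, by \eqref{eq:FH}, by \eqref{eq:bony} and by Lemma~\ref{lem:comm} with $\gamma=\alpha+\beta$, respectively. These estimates and the ones behind \eqref{eq:FH} exhibit $B(s)$ as a finite sum of bounded multilinear expressions in $(V(s),Z(s),\VV(s))$. This gives the claims about $B$.

Both sides of the equivalence contain the first row of \eqref{eq:system}, so assume that $\calD u=f-F(u,v)$. We apply Leibniz's rule $\calD(ab)=(\calD a)b+a\calD b+\Gamma(a,b)$ to $a=S_{j-2}\partial_iu$ and $b=\Delta_jZ^i$ and sum over $i$ and $j$. Each block of the sum involves only finitely many terms, and therefore
\[
\calD(\nabla u\para Z)=\nabla\calD u\para Z-\nabla u\para V+\Gamma_{\para}(\nabla u,Z).
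\]
When we subtract this from $\calD u=f-\nabla u\para V-H(u,v)$, the term $\nabla u\para V$ cancels and we are left with
\[
\calD u^\sharp=f^\sharp-G(u,v).
\]
So the second row of \eqref{eq:system} says that $\calD(v-u^\sharp)=0$. Since $v(t)=u^\sharp(t)$, this means $v=u^\sharp$.
\end{proof}

\begin{theorem}\label{thm:pde}
Let $\beta\in(\frac{2-2\alpha}3,0)$, $\calV\in\calX^\beta$, $t\in(0,T]$, $f\in C_tC_b$ and $g\in\calC^3$. Assume that $t=T$ or that $\calV$ is smooth. Then $\calG^{\calV}u=f$ has a unique solution with $u(t)=g$. If $\tilde u$ is the solution for a second such triple $(\tilde\calV,\tilde f,\tilde g)$, and if all six data have norm at most $N$, then
\begin{equation}\label{eq:stab}
\norm{u-\tilde u}_{C_tC_b}\lesssim_N\delta:=\norm{\calV-\tilde\calV}_{\calX^\beta}+\norm{f-\tilde f}_{C_tC_b}+\norm{g-\tilde g}_3,
\end{equation}
with a constant that does not depend on $t$.
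\end{theorem}

\begin{proof}
We write the proof for the rough regime. For the Young regime, delete the second components and take $Bu=Fu=V\cdot\nabla u$. Constants may depend on $N$, but not on $t$.

By Proposition~\ref{prop:system} we have to find $\bu=(u,v)\in C_tY$ with
\begin{equation}\label{eq:volterra}
\bu=\ba+J^tB\bu,\qquad\text{where}\quad\ba:=P_{t-\cdot}\big(g,\,g-\nabla g\para Z(t)\big)-J^t(f,f^\sharp).
\end{equation}
We have $\ba\in C_tY$, because $Z(t)$ is zero or smooth and $(f,f^\sharp)\in C_tY_-$. By Lemma~\ref{lem:schauder}, $J^tB$ maps $C_tY$ to itself and
\[
\norm{J^tB\bu(s)}_Y\lesssim\norm B\int_s^t(r-s)^{-(\theta-\beta)/\alpha}\norm{\bu(r)}_Y\,dr .
\]
Let $\norm{\bu}_{p,\lambda}$ be the $L^p(0,t)$ norm of $s\mapsto e^{-\lambda(t-s)}\norm{\bu(s)}_Y$. Young's convolution inequality gives
\begin{equation}\label{eq:contr}
\norm{J^tB\bu}_{p,\lambda}\lesssim\norm B\,\norm{\bu}_{p,\lambda}\int_0^\infty e^{-\lambda r}r^{-(\theta-\beta)/\alpha}dr,\qquad p\in\{2,\infty\}.
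\end{equation}
Since $\theta-\beta<\alpha$, we can fix $\lambda=\lambda(N)$ such that $\norm{J^tB\bu}_{p,\lambda}\leq\frac12\norm{\bu}_{p,\lambda}$. The case $p=\infty$ shows that \eqref{eq:volterra} has a unique solution.

For \eqref{eq:stab} we use $p=2$, because for $t<T$ the norm of $\ba$ in $C_tY$ is not controlled by $N$. The only term responsible for this satisfies
\[
\norm{P_{t-s}(\nabla g\para Z(t))}_{\theta+\sigma}\lesssim(t-s)^{-\sigma/\alpha}\norm g_3\norm{Z(t)}_\theta,
\]
which is square integrable in $s$ as $\sigma<\alpha/2$. Every term of $\ba$ is linear or bilinear in the data, so $\norm{\ba}_{2,\lambda}\lesssim1$ and $\norm{\ba-\tilde\ba}_{2,\lambda}\lesssim\delta$. Hence $\norm{\bu}_{2,\lambda}\leq2\norm{\ba}_{2,\lambda}\lesssim1$, and likewise for $\tilde\bu$. From
\[
\bu-\tilde\bu=(\ba-\tilde\ba)+J^t(B-\tilde B)\tilde\bu+J^tB(\bu-\tilde\bu)
\]
and \eqref{eq:contr}, applied also to $B-\tilde B$, we get $\norm{\bu-\tilde\bu}_{2,\lambda}\lesssim\delta$. Thus $h:=F\bu-\tilde F\tilde\bu$ satisfies $\norm h_{L^2_t\calC^\beta}\lesssim\delta$. The first row of \eqref{eq:volterra} and Lemma~\ref{lem:schauder} now yield
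\[
\norm{u(s)-\tilde u(s)}_{L^\infty}\lesssim\delta+\int_s^t(r-s)^{\beta/\alpha}\norm{h(r)}_\beta\,dr\lesssim\delta,
\]
where the last step is the Cauchy--Schwarz inequality together with $-\beta<\alpha/2$.
\end{proof}

A solution for one value of $\theta$ is also a solution for every smaller admissible value. By uniqueness, $u$ does not depend on $\theta$.

\section{Well-posedness of the martingale problem}\label{sec:mp}

Let $X$ be the coordinate process on $\Omega=D([0,T],\R^d)$, let $\F_t=\sigma(X_s:s\leq t)$, and recall that $\F=\F_T$ is the Borel $\sigma$-algebra of $\Omega$. The following definition and theorem are \cite[Definition~4.1 and Theorem~4.2]{KP22}.

\begin{definition}[Martingale problem]\label{def:mp}
A probability measure $\p$ on $(\Omega,\F)$ solves the martingale problem for $(\calG^{\calV},\delta_x)$ if $\p(X_0=x)=1$ and if
\[
M_t=u(t,X_t)-u(0,x)-\int_0^tf(r,X_r)\,dr,\qquad t\in[0,T],
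\]
is an $(\F_t)$-martingale under $\p$ whenever $f\in C_T\calC^\varepsilon$ for some $\varepsilon>0$, $u^T\in\calC^3$, and $u$ is the solution of $\calG^{\calV}u=f$ with $u(T)=u^T$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, let $L$ satisfy Assumption~\ref{ass}, and let $T>0$, $\beta\in(\frac{2-2\alpha}3,0)$ and $\calV\in\calX^\beta$. For every $x\in\R^d$ the martingale problem for $(\calG^{\calV},\delta_x)$ has exactly one solution $\Q$, and $X$ is a strong Markov process under $\Q$.
\end{theorem}

We prepare the proof with two classical facts. A \emph{Feller evolution} is a family $(U_{s,t})_{0\leq s\leq t\leq T}$ of probability kernels on $\R^d$ such that $U_{s,s}=\operatorname{Id}$, $U_{s,r}U_{r,t}=U_{s,t}$, and $(s,t)\mapsto U_{s,t}g$ is continuous with values in $C_0$ for every $g\in C_0$. In that case
\[
Q_h\varphi(s,y):=U_{s,s_h}[\varphi(s_h,\cdot)](y),\qquad s_h:=(s+h)\wedge T,\quad h\geq0,
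\]
is a semigroup of probability kernels which is strongly continuous on $C_0([0,T]\times\R^d)$. For every initial law, such a semigroup is the transition semigroup of a strong Markov process with c\`adl\`ag paths \cite[Theorem~4.2.7]{EK86}. We start this process at $(0,x)$ and keep its second coordinate. This gives a probability measure on $\Omega$ under which $X_0=x$ and $X$ is strong Markov with transition kernels $U_{s,t}$. The second fact concerns smooth drifts.

\begin{lemma}\label{lem:smooth}
For smooth $\calV$ the transition kernels $U_{s,t}$ of \eqref{eq:sde} form a Feller evolution. If $f$ and $g$ are smooth as well, then the solution from Theorem~\ref{thm:pde} is
\begin{equation}\label{eq:FK}
u(s)=U_{s,t}g-\int_s^tU_{s,r}f(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:sde} is a Lipschitz ODE for $X-L$. Its solution $X^{s,y}$, started from $y$ at time $s$, is Markov, is Lipschitz in $y$ with a deterministic constant, and satisfies $\abs{X^{s,y}_t-y}\lesssim(t-s)+\abs{L_t-L_s}$. So for $\varphi\in C_c^\infty$ we have $U_{s,t}\varphi\in C_0$, and moving $s$ or $t$ by $h$ changes this function by $O(h+\E\abs{L_h})=O(h^{1/\alpha})$, uniformly in space. By density, $U$ is a Feller evolution.

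Next, $u=P_{t-\cdot}g+J^t(V\cdot\nabla u-f)$ with the ordinary product. By Lemma~\ref{lem:schauder}, $u\in C_t\calC^\gamma$ implies $u\in C_t\calC^{\gamma+\alpha-1}$. Hence $u$ is smooth and a classical solution, and \eqref{eq:FK} follows by taking expectations in It\^o's formula for $u(r,X^{s,y}_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose smooth $\calV^n$ that converge to $\calV$ in $\calX^\beta$, and let $U^n$ be their Feller evolutions.

\medskip\noindent\textit{Step 1: Convergence of the transition kernels.}\\
For $g\in C_b^\infty$, \eqref{eq:FK} with $f=0$ and \eqref{eq:stab} give, by linearity in $g$,
\begin{equation}\label{eq:cauchy}
\sup_{0\leq s\leq t\leq T}\norm{U^n_{s,t}g-U^m_{s,t}g}_{L^\infty}\lesssim\norm g_3\,\norm{\calV^n-\calV^m}_{\calX^\beta}.
\end{equation}
Taking $g=\cos\langle z,\cdot\rangle$ and $g=\sin\langle z,\cdot\rangle$, we see that the characteristic functions of $U^n_{s,t}(y,\cdot)$ converge locally uniformly. By L\'evy's continuity theorem these measures converge weakly to a probability measure $U_{s,t}(y,\cdot)$. All the operators are contractions for the supremum norm. So \eqref{eq:cauchy} implies that $U^n_{s,t}g(y)\to U_{s,t}g(y)$ uniformly in $(s,t,y)$ for every bounded and uniformly continuous $g$, and in particular for $g\in C_0$. The defining properties of a Feller evolution are preserved under this convergence, so $U$ is a Feller evolution. Let $\Q$ be the associated measure on $\Omega$ with $X_0=x$. Under $\Q$ the process $X$ is strong Markov.

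\medskip\noindent\textit{Step 2: The measure $\Q$ solves the martingale problem.}\\
Let $f$, $u^T$ and $u$ be as in Definition~\ref{def:mp}. By \eqref{eq:stab} with $t=T$, the solutions for the smooth data $(\calV^n,S_nf,S_nu^T)$ converge uniformly to $u$. Passing to the limit in \eqref{eq:FK}, we obtain
\begin{equation}\label{eq:rep}
u(s)=U_{s,T}u^T-\int_s^TU_{s,r}f(r)\,dr,\qquad s\in[0,T].
\end{equation}
By the Markov property this gives $u(s,X_s)=\E_\Q[u^T(X_T)-\int_s^Tf(r,X_r)dr\mid\F_s]$. In other words, $M_s=\E_\Q[M_T\mid\F_s]$.

\medskip\noindent\textit{Step 3: Uniqueness.}\\
Let $\p$ be any solution. Fix $s<T$, $\Lambda\in\F_s$ and $g\in C_c^\infty$, and consider the bounded and right-continuous function
\[
m(r):=\E_\p\big[\mathbf 1_\Lambda\big(g(X_r)-U_{s,r}g(X_s)\big)\big],\qquad r\in[s,T].
\]
For $c\in\R$ and $h\in C([0,T])$ take $u^T=cg$ and $f(r,y)=h(r)g(y)$. Then \eqref{eq:rep} shows that
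\[
0=\E_\p[\mathbf 1_\Lambda(M_T-M_s)]=c\,m(T)-\int_s^Th(r)m(r)\,dr .
\]
Since $c$ and $h$ are arbitrary, $m$ vanishes on $[s,T]$. Thus $\E_\p[g(X_r)\mid\F_s]=U_{s,r}g(X_s)$, so under $\p$ the process $X$ is Markov with transition kernels $U_{s,r}$ and starts in $x$. Therefore $\p$ and $\Q$ have the same finite-dimensional distributions, and $\p=\Q$.
\end{proof}

\begin{remark}
Step~3 uses only smooth data. The theorem therefore remains true if Definition~\ref{def:mp} is restricted to $\varepsilon>2-\alpha$, as it is in \cite{KP25b}. Moreover, \eqref{eq:cauchy} extends by continuity to any two drifts in a bounded subset of $\calX^\beta$, so $\E_\Q[g(X_t)]$ is locally Lipschitz in $\calV$ for $g\in\calC^3$. The moment bounds of \cite[Corollary~4.5]{KP22}, which have further uses in \cite{KP25b}, are bypassed by our argument and not reproved.
\end{remark}

\end{document}
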